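\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{A\arabic{ass}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Stationary IPA for Discontinuous Workload Functionals\\
without Busy Period Moments.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Br\'emaud and Lasgouttes computed the one-sided derivatives, with respect to a service parameter, of the mean of a function $f$ of bounded variation of the stationary G/G/1 workload. They assumed a fourth moment for the number of customers in a busy cycle, or a second moment when $f$ is bounded. We prove their formulas under a weaker condition. For non-constant i.i.d.\ service times independent of the arrivals, our condition holds for \emph{every} stable stationary ergodic arrival process as soon as $\int x\,|df(x)|<\infty$, and so for all tail probabilities. For monotone $f$ and monotone service families of finite variance, both the integral test and the non-constancy are necessary. For renewal input and a scale or location parameter, the formulas hold for every non-decreasing $f$ throughout the interior of the set where the mean is finite. The main tool is a bound on the Green function of a random walk killed at a moving boundary, uniform over all boundaries.
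\end{abstract}

\section{Introduction.}\label{sec:intro}

Customers enter a single server queue at the epochs $\{T_n\}_{n\in\mathbb Z}$ of a stationary ergodic point process with intensity $\lambda$ and Palm probability $\PP^0$. Put $\tau_n=T_{n+1}-T_n$. Customer $n$ brings an amount of work $\sigma_n(\theta)$ depending on a real parameter, and the stationary workload satisfies
\[
W_\theta(t)=\bigl(W_\theta(T_n-)+\sigma_n(\theta)-(t-T_n)\bigr)^+,
\qquad T_n\le t<T_{n+1}.
\]
The quantity to be differentiated is $J(\theta)=\EE f(W_\theta(0))$, where $f$ may have jumps. Infinitesimal Perturbation Analysis (IPA) leads to the formula
\begin{equation}\label{eq:KZ}
J'(\theta)=\lambda\EE^0W'_\theta(0)\bigl[f(W_\theta(0))-f(W_\theta(T_1-))\bigr]
\end{equation}
of Konstantopoulos and Zazanis~\cite{KZ1}. Br\'emaud and Lasgouttes~\cite{BL} found the corrections needed when the workload has atoms at the jumps of $f$; see also~\cite{KZ2}. Their theorem assumes that $\sigma_0(\cdot)$ is differentiable with a random Lipschitz constant $K_0$, that the queue with service times $\sigma_n^*=\sup_\theta\sigma_n(\theta)$ is stable, and, for non-decreasing $f$, that
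\begin{equation}\label{eq:BL}
\EE^0K_0^4<\infty,\qquad \EE^0\mathcal N^4<\infty,\qquad \EE^0f(W^*(0))^2<\infty .
\end{equation}
Here $W^*$ is the workload of the dominating queue and $\mathcal N$ is the number of customers in its busy cycle containing the origin. For bounded $f$ they require $\EE^0K_0^2<\infty$ and $\EE^0\mathcal N^2<\infty$.

Other approaches to steady-state derivatives rely on more structure. Hu~\cite{Hu} and Glynn~\cite{Gly} use pathwise convexity, which is not available when $f$ jumps. Zazanis and Suri~\cite{ZS} and Glasserman~\cite{Gla} work with renewal or regenerative input, and Gr\"ubel and Pitts~\cite{GP} with renewal input having densities. The criteria of Heidergott, Hordijk and Weisshaupt~\cite{HHW} and of Rhee and Glynn~\cite{RG} concern Markov chains with differentiable transition kernels. For stationary arrivals and discontinuous $f$, the closest results we know remain those of~\cite{BL,KZ2}.

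The condition on $\mathcal N$ is hard to check, and it fails for heavy-tailed service times or long periods of critical traffic. Our aim is to decide when it can be removed. We assume only that $\sigma_0(\cdot)$ is differentiable in $L^1$, and we prove a theorem which contains that of~\cite{BL} and has the following consequences.
\begin{enumerate}
\item Let the service times be i.i.d., non-constant and independent of the arrivals. If $\int x\,|df(x)|<\infty$, then all of~\eqref{eq:BL} can be deleted, whatever the arrival process.
\item In the same setting, for any $f$ of finite total variation and $\EE^0K_0^2<\infty$, the second moment of $\mathcal N$ can be replaced by the moment of order $1/2$.
\item For renewal input, \eqref{eq:BL} can be deleted for every $f$ of finite total variation. For a scale or location parameter and any non-decreasing $f$, it is enough that $J$ be finite near $\theta$.
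\end{enumerate}
We also show that the integral test and the non-constancy in (i), and the exponent $1/2$ in (ii), cannot be relaxed.

Section~\ref{sec:construction} sets up the queue and its sample derivatives. Section~\ref{sec:main} states the main theorem and derives it from an estimate on level crossings, which is proved in Section~\ref{sec:crossings}. Optimality is the subject of Section~\ref{sec:sharp}, and the estimators are described in Section~\ref{sec:impl}. The classical results we use are stated in the appendix.

\section{Construction of the queue and of its sample derivatives.}\label{sec:construction}

As in~\cite{BL}, we write $\sigma_n(\theta)=G(\xi_n,\theta)\ge0$. Under $\PP^0$ the sequence $(\tau_n,\xi_n)$ is stationary and ergodic, its law is free of $\theta$, and $\EE^0\tau_0=1/\lambda$. We fix an interior point $\theta$ of the parameter interval and set
\[
\Delta_n(h)=\frac{\sigma_n(\theta+h)-\sigma_n(\theta)}h .
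\]

\begin{ass}\label{A1}
$\lambda\EE^0\sigma_0(\theta)<1$, and $\Delta_0(h)$ converges in $L^1(\PP^0)$ to a limit $\sigma'_0$ as $h\to0$.
\end{ass}

Call \emph{service sequence} any sequence $s_n=s(\xi_n)\ge0$, and call it \emph{stable} if $\lambda\EE^0s_0<1$. The stationary workloads just before and just after $T_n$ are then given by Loynes' formula
\begin{equation}\label{eq:loynes}
V_n=\max_{j\ge0}\sum_{i=1}^j(s_{n-i}-\tau_{n-i}),\qquad W_n=V_n+s_n,
\end{equation}
and $V_{n+1}=(W_n-\tau_n)^+$. Define
\[
\alpha=\min\{k\ge0:V_{-k}=0\},\qquad N=\min\{k\ge1:V_k=0\},\qquad M=\max_{0\le k<N}W_k .
\]
These variables are a.s.\ finite and non-decreasing in $s$. The busy cycle of customer $0$ has $\alpha+N$ customers, and $\alpha$ is the smallest maximizer in~\eqref{eq:loynes} for $n=0$. If $s^*$ is stable, its sums in~\eqref{eq:loynes} for $n=0$ are negative beyond a finite random index $j^*$. Hence, for all $s\le s^*$, only the indices $j\le j^*$ matter. A star will mark the quantities attached to a dominating sequence.

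Let $\mathcal J$ be the finite set of maximizers in~\eqref{eq:loynes} for $n=0$ and $s=\sigma(\theta)$, and put
\[
W'_r=\max_{j\in\mathcal J}\sum_{i=0}^j\sigma'_{-i},\qquad
W'_l=\min_{j\in\mathcal J}\sum_{i=0}^j\sigma'_{-i}.
\]
If $\PP^0(W_\theta(0)=\tau_0)=0$, then $\mathcal J=\{\alpha\}$ a.s., and both variables equal the usual IPA derivative $W'_\theta(0)$.

\begin{lem}\label{lem:sub}
Assume \ref{A1}. Every sequence $h\downarrow0$ has a subsequence along which $\sigma(\theta)$ and all the $\sigma(\theta+h)$ are bounded by one stable sequence $s^*$, and $(W_{\theta+h}(0)-W_\theta(0))/h\to W'_r$ $\PP^0$-a.s. The same holds for $h\uparrow0$, with limit $W'_l$.
\end{lem}

\begin{proof}
Choose a subsequence $(h_i)$ with $\sum_i\EE^0|\Delta_0(h_i)-\sigma_0'|<\infty$. Then $\Delta_n(h_i)\to\sigma'_n$ a.s., and $\sup_i|\Delta_n(h_i)|$ is integrable. For small $\varepsilon$ the sequence $s^*_n=\sigma_n(\theta)+\varepsilon\sup_i|\Delta_n(h_i)|$ is stable, and we discard the terms with $|h_i|>\varepsilon$. The last claim is now the rule for differentiating a maximum over the finitely many indices $j\le j^*$.
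\end{proof}

Throughout, $f$ is right-continuous and of bounded variation on bounded subsets of $[0,\infty)$, and it is normalized by $f(0)=0$. Thus $f(w)=\mu((0,w])$, where $\mu(\{0\})=0$. We write $|\mu|$ for the variation of $\mu$. Following~\cite{KZ1,BL}, we start from Palm inversion, which gives
\begin{equation}\label{eq:inv}
J(\theta)=\lambda\EE^0\Phi(W_\theta(0)),\qquad
\Phi(w)=\int_0^{\tau_0}f((w-t)^+)\,dt=\int_0^w\varphi(v)\,dv,
\end{equation}
with $\varphi(w)=f(w)-f((w-\tau_0)^+)$. The function $\varphi$ is right-continuous, and
\begin{equation}\label{eq:phi}
\varphi(W_0)=\mu((V_1,W_0]),\qquad
\varphi(W_0-)=\varphi(W_0)-\mu(\{W_0\})+\mu(\{V_1\}).
\end{equation}

Two identities will be used repeatedly. First, let $s^0,s^1$ be service sequences whose maximum is stable, and let $s^u=(1-u)s^0+us^1$. The map $u\mapsto W_0^u$ is a maximum of finitely many affine functions. Except at finitely many $u$, its slope is that of the function indexed by $\alpha^u$. Therefore
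\begin{equation}\label{eq:interp}
\Phi(W^1_0)-\Phi(W^0_0)=\int_0^1\mu((V_1^u,W_0^u])\sum_{k=0}^{\alpha^u}(s^1_{-k}-s^0_{-k})\,du .
\end{equation}
Second, for $x>0$ let
\[
D_n(x)=\#\{k:\ n\le k<N,\ V_{k+1}<x\le W_k\}.
\]
This counts the downcrossings of level $x$ between $T_n$ and the end of the busy cycle of customer $0$. Shifting the indices by $k$ turns $\{\alpha\ge k\}$ into $\{N>k\}$. So for $Z_k=z(\xi_k)\ge0$, stationarity and Fubini's theorem give
\begin{equation}\label{eq:shift}
\EE^0\Bigl[|\mu|((V_1,W_0])\sum_{k=n}^{\alpha}Z_{-k}\Bigr]
=\int\EE^0[Z_0D_n(x)]\,|\mu|(dx).
\end{equation}

\section{An IPA estimator for functions of bounded variation.}\label{sec:main}

We consider three settings and attach to each a random weight $\omega(x)$, $x>0$.
\begin{description}
\item[(G)] \emph{General input.} Nothing more is assumed, and $\omega(x)=\#\{0\le k<N:W_k\ge x\}$.
\item[(I)] \emph{Independent services.} The $\xi_n$ are i.i.d.\ and independent of $(\tau_n)$, and $\sigma_0(\theta)$ is not a.s.\ constant. Here $\omega(x)=\min(1+x,\sqrt N)\,\ind_{\{M\ge x\}}$.
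\item[(R)] \emph{Renewal input.} The pairs $(\tau_n,\xi_n)$ are i.i.d., and $\omega(x)=\ind_{\{M\ge x\}}$.
\end{description}
Put $\Psi=\int\omega(x)\,|\mu|(dx)$. In each setting $\Psi$ is non-decreasing in the service sequence, and $\Psi\ge|\mu|((0,M])$. Let $\Psi_h$ be its value for the sequence $\max(\sigma(\theta),\sigma(\theta+h))$, which is stable for small $h$.

\begin{ass}\label{A2}
$\EE|f(W_\theta(0))|<\infty$, and $X_h=|\Delta_0(h)|\Psi_h$ is uniformly integrable as $h\to0$, that is, $\lim_{c\to\infty}\limsup_{h\to0}\EE^0[X_h;X_h>c]=0$.
\end{ass}

Suppose that $|\Delta_0(h)|\le K_0$ for small $h$, and that the service times are bounded near $\theta$ by a stable sequence $\sigma^*$. Then the uniform integrability follows from
\begin{equation}\label{eq:suff}
\EE^0[K_0\Psi^*]<\infty .
\end{equation}

\begin{thm}\label{thm:main}
In any of the three settings, assume \ref{A1} and \ref{A2}. Write $W_0=W_\theta(0)$ and $V_1=W_\theta(T_1-)$. Then $J$ is finite near $\theta$ and has the one-sided derivatives
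\begin{align}
J'_r(\theta)&=\lambda\EE^0W'_r\Bigl[f(W_0)-f(V_1)
 -\ind_{\{W'_r<0\}}\bigl[\mu(\{W_0\})-\mu(\{V_1\})\bigr]\Bigr],\label{eq:Jr}\\
J'_l(\theta)&=\lambda\EE^0W'_l\Bigl[f(W_0)-f(V_1)
 -\ind_{\{W'_l>0\}}\bigl[\mu(\{W_0\})-\mu(\{V_1\})\bigr]\Bigr].\label{eq:Jl}
\end{align}
The variables under the expectations are integrable.
\end{thm}

In particular, \eqref{eq:KZ} holds if $\PP^0(W_0=\tau_0)=0$ and $f$ is a.s.\ continuous at $W_0$ and at $V_1$. The point of the theorem is that \ref{A2} is often automatic.

\begin{cor}\label{cor:main}
Assume \ref{A1} only. The conclusions of Theorem~\ref{thm:main} hold in each of the following cases:
\begin{enumerate}
\item setting {\rm(I)}, with $\int x\,|\mu|(dx)<\infty$;
\item setting {\rm(R)}, with $|\mu|$ finite;
\item setting {\rm(R)}, with $f$ non-decreasing, $\sigma_n(t)=\sigma_n(\theta)+(t-\theta)\eta_n$ for some $\eta_n\ge0$, and $J(b)<\infty$ at some stable value $b>\theta$.
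\end{enumerate}
\end{cor}

\begin{proof}
In the first two cases $f$ is bounded and $\Psi_h$ is bounded by a constant, so \ref{A2} follows from \ref{A1}. In the third, take $\theta<a<b$. We have $D_0(x)\ge1$ for $0<x\le M$, so~\eqref{eq:inv}, \eqref{eq:interp} and~\eqref{eq:shift} give
\[
J(b)-J(a)\ge\lambda(b-a)\,\EE^0[\eta_0f(M^*)],\qquad\text{where }\sigma^*=\sigma(a).
\]
Hence~\eqref{eq:suff} holds with $K_0=\eta_0$.
\end{proof}

The finiteness condition in (iii) is plainly necessary for a finite right derivative.

\begin{example}\label{ex:tail}
Take $f(w)=\ind_{\{w\ge x\}}$ with $x>0$, in setting (I). Under \ref{A1} alone, $\PP(W_\theta(0)\ge x)$ has the derivatives~\eqref{eq:Jr} and~\eqref{eq:Jl}. Inequality~\eqref{eq:tail} below, with $n=0$, bounds their moduli by
\[
C\lambda(1+x)\,\EE^0|\sigma_0'|,
\]
where $C$ depends only on the law of $\sigma_0(\theta)$. Thus the bound is uniform over arrival processes and stays finite in heavy traffic. Its order in $x$ is right: in the M/M/1 queue with mean service time $\theta=1$ the derivative is $\lambda(1+x)e^{-(1-\lambda)x}$, which tends to $1+x$ as $\lambda\uparrow1$.
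\end{example}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of~\cite{BL}, where the finiteness of $J(\theta)$ is understood. Under the hypotheses of that theorem, \ref{A1} holds by dominated convergence. Let $\bar f$ be the average of $f(W_k^*)$ over the $\mathcal N$ customers in the cycle of $0$. Jensen's inequality and~\eqref{eq:average} give $\EE^0\bar f^2\le\EE^0f(W_0^*)^2$. In setting (G) we have $\Psi^*\le\mathcal N\bar f$, so~\eqref{eq:BL} implies~\eqref{eq:suff} by H\"older's inequality with exponents $4,4,2$.
\end{remark}

In~\cite{BL} the difference quotient is dominated by a sum over a whole busy cycle, and this is why moments of $\mathcal N$ appear. We keep instead the factor $\mu((V_1,W_0])$ in~\eqref{eq:interp}. By~\eqref{eq:shift}, a customer is then charged only for the later downcrossings in its cycle, and there are few of these even when the cycle is very long.

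To make this precise, let $\mathcal H_k$ be the $\sigma$-field generated by all the $\tau_i$ and by $(\xi_i)_{i<k}$ in setting (I), by $(\tau_i,\xi_i)_{i<k}$ in setting (R), and by the whole input in setting (G).

\begin{prop}\label{prop:cross}
Let $\sigma(\theta)$ and $s^*$ be stable. There are $\varepsilon>0$ and $C<\infty$ with the following property. For every service sequence $s\le s^*$ with $\EE^0|s_0-\sigma_0(\theta)|\le\varepsilon$, all $x>0$, $n\ge0$, and every $\mathcal H_{n+1}$-measurable $Z\ge0$,
\[
\EE^0[ZD_n(x)]\le C\,\EE^0[Z\,\omega(x);\,N>n].
\]
In setting {\rm(I)}, $\varepsilon$ and $C$ depend only on the law of $\sigma_0(\theta)$.
\end{prop}

The proof is given in Section~\ref{sec:crossings}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every sequence $h\downarrow0$ or $h\uparrow0$ has a subsequence along which $J(\theta+h)$ is finite and the difference quotients have the stated limit. Take the subsequence and the sequence $s^*$ of Lemma~\ref{lem:sub}. After finitely many terms are discarded, $(X_h)$ is uniformly integrable, and Proposition~\ref{prop:cross} applies to all the sequences $s^u=\sigma(\theta)+uh\Delta(h)$, $0\le u\le1$. Put
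\[
Q_h=\frac{\Phi(W_{\theta+h}(0))-\Phi(W_\theta(0))}h=\frac1h\int_{W_\theta(0)}^{W_{\theta+h}(0)}\varphi(w)\,dw .
\]

\emph{Step 1: almost sure limit.} Let $h\downarrow0$. By Lemma~\ref{lem:sub}, $Q_h$ tends a.s.\ to $W'_r\varphi(W_0)$ if $W_r'>0$, and to $W_r'\varphi(W_0-)$ if $W'_r<0$. It tends to $0$ if $W'_r=0$, since $\varphi$ is locally bounded. By~\eqref{eq:phi}, the limit is the variable in~\eqref{eq:Jr}. For $h\uparrow0$ the two sides of $W_0$ are exchanged, and we get the variable in~\eqref{eq:Jl}. This step uses only \ref{A1}.

\emph{Step 2: uniform integrability.} By~\eqref{eq:interp}, $|Q_h|\le\sum_{k\ge0}q_k(h)$, where
\[
q_k(h)=|\Delta_{-k}(h)|\int_0^1\ind_{\{\alpha^u\ge k\}}\,|\mu|((V_1^u,W_0^u])\,du .
\]
By stationarity, $q_k(h)$ has the same law as
\[
|\Delta_0(h)|\int_0^1\ind_{\{N^u>k\}}\,|\mu|((V^u_{k+1},W^u_k])\,du ,
\]
which is at most $X_h$. So for each $k$ the family $(q_k(h))_h$ is uniformly integrable. By~\eqref{eq:shift}, Proposition~\ref{prop:cross} and monotonicity in the service sequence,
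\begin{equation}\label{eq:tail}
\EE^0\sum_{k\ge n}q_k(h)=\int_0^1\!\!\int\EE^0\bigl[|\Delta_0(h)|D^u_n(x)\bigr]\,|\mu|(dx)\,du
\le C\,\EE^0[X_h;N^*>n].
\end{equation}
Since $N^*$ is finite, the right side tends to $0$ as $n\to\infty$, uniformly in $h$. Hence $(Q_h)$ is uniformly integrable, and the convergence in Step~1 holds in $L^1$.

\emph{Step 3: conclusion.} The increments of $f$ are bounded in modulus by those of $w\mapsto|\mu|((0,w])$. Palm inversion and~\eqref{eq:interp}, applied to the latter function, give
\[
\EE|f(W_{\theta+h}(0))-f(W_\theta(0))|\le\lambda|h|\,\EE^0\sum_kq_k(h)<\infty .
\]
Thus $J(\theta+h)$ is finite, and $(J(\theta+h)-J(\theta))/h=\lambda\EE^0Q_h$ has the required limit.
\end{proof}

For $f$ of finite total variation and square integrable perturbations, only the change in the mean service time needs to be controlled.

\begin{thm}\label{thm:L2}
In setting {\rm(I)}, assume \ref{A1}, that $|\mu|$ is finite, and that $\limsup_{h\to0}\EE^0\Delta_0(h)^2<\infty$. The conclusions of Theorem~\ref{thm:main} hold if $|\EE^0\Delta_0(h)|\Psi_h$ is uniformly integrable as $h\to0$. In particular they hold if the mean service time is constant near $\theta$, or if $\EE^0\sqrt{N^*}<\infty$ for a stable sequence dominating the service times near $\theta$.
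\end{thm}

\begin{proof}
Since $f$ is bounded, only Step~2 needs a change. Write $\Delta_k(h)=\EE^0\Delta_0(h)+\Gamma_k$ and split $Q_h$ accordingly in~\eqref{eq:interp}. Step~2 applies to the first part, with $|\EE^0\Delta_0(h)|$ in place of $|\Delta_k(h)|$.

In the second part, the values of $u$ with $\alpha^u<n$ contribute at most a constant times $\sum_{k<n}|\Gamma_{-k}|$, which is bounded in $L^2$. It remains to show that the values with $\alpha^u\ge n$ contribute little in $L^1$, uniformly in $h$, when $n$ is large. Fix $u$ and drop it from the notation. Shifting by $k$ turns $\{\alpha=k\}$ into $\{V_0=0,N>k\}$, so the $L^1$ norm of the integrand on $\{\alpha\ge n\}$ is at most
\begin{equation}\label{eq:centered}
\int\EE^0[\bar\Gamma D_n(x);V_0=0]\,|\mu|(dx),\qquad
\bar\Gamma=\max_{0\le k<N}|\Gamma_0+\dots+\Gamma_k| .
\end{equation}
The same shift gives $\EE^0[N;V_0=0,N>n]=\PP^0(\alpha+N>n)$. In particular $\EE^0[N;V_0=0]=1$, and Doob's inequality yields $\EE^0[\bar\Gamma^2;V_0=0]\le4\EE^0\Gamma_0^2$.

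Next, $D_n^2\le2\sum_{k\ge n}(D_k-D_{k+1})D_k$, and $D_k-D_{k+1}$ is $\mathcal H_{k+1}$-measurable. As in the classical energy inequality for increasing processes, we apply Proposition~\ref{prop:cross} term by term and obtain
\[
\EE^0[D_n(x)^2;V_0=0]\le2C\,\EE^0[D_n(x)\,\omega(x);V_0=0].
\]
The right side is finite, by the same proposition and $\omega(x)\le1+x$. Also $\omega(x)\le\sqrt N$, and $D_n(x)=0$ unless $N>n$. The Cauchy--Schwarz inequality then gives
\[
\EE^0[D_n(x)^2;V_0=0]\le4C^2\,\PP^0(\alpha+N>n)\le4C^2\,\PP^0(\alpha^*+N^*>n),
\]
where the stars refer to the sequence of Lemma~\ref{lem:sub}. So~\eqref{eq:centered} tends to $0$ as $n\to\infty$, uniformly in $h$ and $u$.
\end{proof}

The formulas of~\cite{BL} are written with a single derivative $W'_\theta(0)$. The next example shows that $W'_r$ and $W'_l$ have to be distinguished, even for smooth $f$.

\begin{example}
Let the inter-arrival times alternate between $1$ and $3$, and take $\sigma_n(\theta)=\theta$ and $f(w)=w$. Near $\theta=1$ we have $J(\theta)=[\theta^2+\theta(\theta-1)^+]/4$, so $J'_l(1)=1/2$ and $J'_r(1)=3/4$. This agrees with Theorem~\ref{thm:main}, since $\lambda=1/2$, $W_0=1$, $V_1=0$, $W'_l=1$, and $W_r'$ equals $1$ or $2$ with equal probabilities.
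\end{example}

\section{Level crossings in a busy period.}\label{sec:crossings}

In setting (I), given the arrivals, the workload during a busy period is a random walk minus a deterministic sequence about which nothing is known. We need estimates that do not depend on this sequence.

For $0<\delta\le1/2$, call a law on $\mathbb R$ \emph{$\delta$-split} if it can be written $p\nu_1+(1-p)\nu_0$, where $\delta\le p\le1-\delta$ and $\nu_0,\nu_1$ are probability laws with
\begin{equation}\label{eq:split}
\nu_1((-\infty,z+\delta])\le\nu_0((-\infty,z])\qquad\text{for all }z .
\end{equation}
Such Bernoulli decompositions go back to Kolmogorov. Aizenman, Germinet, Klein and Warzel~\cite[Theorem~2.1]{AGKW} showed that every non-degenerate law has one. We need a locally uniform version of their construction.

\begin{lem}\label{lem:split}
If $X$ is not a.s.\ constant, there is $\delta>0$ such that every $X'$ with $\EE|X'-X|\le\delta$ has a $\delta$-split law.
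\end{lem}

\begin{proof}
Choose $c$ with $\PP(X=c)=0$ and $0<\PP(X>c)<1$. Then choose $a>0$ such that
\[
\PP(X<c-a)>\tfrac12\PP(X\le c),\qquad \PP(X>c+a)>\tfrac12\PP(X\ge c).
\]
By the portmanteau theorem, these inequalities persist for $X'$ close to $X$ in $L^1$, and $p=\PP(X'>c)$ stays away from $0$ and $1$. Let $\nu_0$ and $\nu_1$ be the laws of $X'$ given $X'\le c$ and given $X'>c$. Consider~\eqref{eq:split} with $a$ in place of $\delta$. Its left side is $0$ for $z\le c-a$, and its right side is $1$ for $z\ge c$. For the remaining $z$, the left side is below $1/2$ and the right side is above $1/2$. Any small enough $\delta\le a$ will therefore do.
\end{proof}

The first inequality in the next lemma is the classical concentration bound of Kolmogorov and Rogozin. The second is the key to the paper.

\begin{lem}\label{lem:green}
Let $X_1,X_2,\dots$ be i.i.d.\ with a $\delta$-split law, and let $S_k=X_1+\dots+X_k$. Let $b_0,b_1,\dots$ be \emph{any} real numbers, and put $Y_k=S_k-b_k$ and $\zeta=\inf\{k\ge0:Y_k\le0\}$. For every $x\ge0$ and every interval $I\subset(-\infty,x]$ of length $1$,
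\[
\PP(Y_k\in I)\le\frac{C}{\sqrt{k+1}},\qquad\quad
\sum_{k\ge0}\PP(Y_k\in I,\ k<\zeta)\le C(1+x),
\]
where $C$ depends only on $\delta$.
\end{lem}

\begin{proof}
Generate $X_i$ by drawing a Bernoulli($p$) mark $B_i$ and then sampling from $\nu_{B_i}$. Let $\beta_m(l)$ be the binomial weights. Given the marks, a sum of $m$ increments of which $l$ are marked $1$ has a distribution function $F_{m,l}$ that depends only on $m$ and $l$. By~\eqref{eq:split},
\begin{equation}\label{eq:order}
F_{m,l}(z+r\delta)\le F_{m,l-r}(z),\qquad 0\le r\le l\le m .
\end{equation}

\emph{Step 1: concentration.} By~\eqref{eq:order} with $r=1$, the sum $\sum_l[F_{k,l}(z+\delta)-F_{k,l}(z)]$ is bounded by a telescoping sum and is at most $1$. Hence $\PP(z<S_k\le z+\delta)\le\max_l\beta_k(l)\le C/\sqrt{k+1}$ for all $z$. This proves the first inequality.

\emph{Step 2: reduction to blocks.} Let $r=\lceil(4+x)/\delta\rceil$ and $\ell=r^2$. Block $n$ is the set of indices $n\ell\le k<(n+1)\ell$, and $R_n$ is the minimum of $Y_k$ over it. A visit to $I$ before $\zeta$ in block $n$ forces $\zeta\ge n\ell$ and $R_n\le r\delta$. From the first such visit on, the mean number of visits in the block is at most $\sum_{k<\ell}C/\sqrt{k+1}\le2Cr$, by Step~1 and the strong Markov property. It is therefore enough to prove that
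\begin{equation}\label{eq:blocks}
\sum_{n\ge1}\PP(\zeta\ge n\ell,\ R_n\le r\delta)\le C(\delta).
\end{equation}
To do so we turn a near miss of the boundary into a hit by lowering $r$ of the preceding marks. The marks are taken from the shortest dyadic window in which the ones are not too scarce.

\emph{Step 3: choice of the window.} Put $m_j=2^j\ell$ and $\varepsilon_j=2^{-j/4}/r$. Fix $n\ge1$ and let $j_n=\lfloor\log_2n\rfloor$. For $0\le j\le j_n$, let $L_j$ be the sum of the $B_i$ over $n\ell-m_j<i\le n\ell$. Call $j$ \emph{good} if $L_j\ge(p-\varepsilon_j)m_j$. By Hoeffding's inequality,
\begin{equation}\label{eq:nogood}
\PP(j_n\text{ is not good})\le\exp(-2\cdot2^{j_n/2})\le e^{-\sqrt n}.
\end{equation}
If $j_n$ is good, then one of the following events occurs:
\[
E_0=\{0\text{ is good}\},\qquad E_j=\{j\text{ is good and }j-1\text{ is not}\},\quad1\le j\le j_n .
\]
Let $l\ge(p-\varepsilon_j)m_j$. Given $L_j=l$, the variable $L_{j-1}$ counts the ones in a sample of size $m_{j-1}$ drawn without replacement from $m_j$ marks. Hoeffding's inequality for such samples gives
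\begin{equation}\label{eq:hyper}
\PP(E_j\mid L_j=l)\le\gamma_j:=\exp\bigl(-2m_{j-1}(\varepsilon_{j-1}-\varepsilon_j)^2\bigr)
=\exp\bigl(-(2^{1/4}-1)^2\,2^{j/2}\bigr)
\end{equation}
for $j\ge1$. We set $\gamma_0=1$.

For the same $l$ we have $l-r\ge(p-2/r)m_j$, and $2/r\le\delta/2\le p/2$. For $(p-2/r)m_j\le i<m_j$,
\[
\frac{\beta_{m_j}(i+1)}{\beta_{m_j}(i)}=\frac{p\,(m_j-i)}{(1-p)(i+1)}
\le\frac p{p-2/r}\cdot\frac{1-p+2/r}{1-p}\le e^{6/(\delta r)} .
\]
Multiplying $r$ such ratios and using~\eqref{eq:hyper}, we get
\begin{equation}\label{eq:cost}
\PP(E_j,\ L_j=l)\le\gamma_j\,e^{6/\delta}\beta_{m_j}(l-r).
\end{equation}

\emph{Step 4: from near misses to hits.} Let $t=n\ell-m_j\ge0$. We can write $R_n=(S_{n\ell}-S_t)-\Theta$, where $\Theta$ depends only on the $X_i$ with $i\le t$ or $i>n\ell$. The pair $(\Theta,\ind_{\{\zeta\ge t\}})$ is independent of $(X_i,B_i)_{t<i\le n\ell}$, and $E_j$ is determined by $(B_i)_{t<i\le n\ell}$. Summing over $l\ge(p-\varepsilon_j)m_j$ and using~\eqref{eq:order} and~\eqref{eq:cost},
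\begin{align*}
\PP(\zeta\ge n\ell,\ R_n\le r\delta,\ E_j)
&\le\sum_l\PP(E_j,L_j=l)\,\EE[F_{m_j,l}(\Theta+r\delta);\zeta\ge t]\\
&\le\gamma_je^{6/\delta}\sum_l\beta_{m_j}(l-r)\,\EE[F_{m_j,l-r}(\Theta);\zeta\ge t]\\
&\le\gamma_je^{6/\delta}\,\PP(\zeta\ge t,\ R_n\le0)\\
&\le\gamma_je^{6/\delta}\,\PP\bigl((n-2^j)\ell\le\zeta<(n+1)\ell\bigr).
\end{align*}
For fixed $j$, a given value of $\zeta$ lies in the last range for at most $2^j+1$ values of $n$. Together with~\eqref{eq:nogood}, this bounds the left side of~\eqref{eq:blocks} by
\[
\sum_{n\ge1}e^{-\sqrt n}+e^{6/\delta}\sum_{j\ge0}(2^j+1)\gamma_j ,
\]
which is finite and depends only on $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cross}]
In setting (G) we have $D_n(x)\le\omega(x)\ind_{\{N>n\}}$, and there is nothing to prove. In the other two settings, $V_k$ and $\{N>k\}$ are $\mathcal H_k$-measurable, and $s_k$ is independent of $\mathcal H_k$.

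Let $U[a,b)$ be the number of $k\in[a,b)$ with $k<N$ and $V_k<x\le W_k$. Let $\kappa$ be the first $k\ge n$ with $k<N$ and $W_k\ge x$, or $\infty$ if there is none. Then $\kappa+1$ is a stopping time, $Z$ is $\mathcal H_{\kappa+1}$-measurable, and $\{\kappa<\infty\}\subset\{M\ge x,\,N>n\}$. Two downcrossings are always separated by an upcrossing, so
\begin{equation}\label{eq:updown}
D_n(x)\le\ind_{\{\kappa<\infty\}}\bigl(1+U[\kappa+1,\infty)\bigr).
\end{equation}
An upcrossing at $k$ requires, for some integer $i\ge0$, that $V_k\in I_i=[x-i-1,x-i)$ and $s_k>i$. Also $\sum_{i\ge0}\PP^0(s_0>i)\le1+\EE^0s_0$. Hence, for a stopping time $\nu\ge1$ and $m\le\infty$, on $\{\nu<\infty\}$,
\begin{equation}\label{eq:up}
\EE^0\bigl[U[\nu,\nu+m)\bigm|\mathcal H_\nu\bigr]
\le(1+\EE^0s_0)\,\sup_i\sum_{0\le k<m}\PP^0(V_{\nu+k}\in I_i,\ \nu+k<N\mid\mathcal H_\nu).
\end{equation}
As long as $\nu+k<N$, we have $V_{\nu+k}=V_\nu+\sum_{0\le i<k}(s_{\nu+i}-\tau_{\nu+i})$.

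\emph{Setting (R).} By the strong law there is $k_0$ such that, with probability at least $1/2$, $\sum_{0\le i<k}(s_i^*-\tau_i)<-1$ for all $k\ge k_0$. Consider the walk with steps $s_i-\tau_i\le s_i^*-\tau_i$. After each of its visits to a unit interval, with conditional probability at least $1/2$ there is no visit $k_0$ or more steps later. The mean number of visits is thus at most $2k_0$. So~\eqref{eq:up} is bounded by a constant, and~\eqref{eq:updown} gives the result.

\emph{Setting (I).} Take for $\varepsilon$ the number $\delta$ that Lemma~\ref{lem:split} provides for $X=\sigma_0(\theta)$. Given $\mathcal H_\nu$, apply Lemma~\ref{lem:green} with $X_i=s_{\nu+i-1}$ and $b_k=\sum_{0\le i<k}\tau_{\nu+i}-V_\nu$. It bounds~\eqref{eq:up} by
\[
C\min(1+x,\sqrt m)\,\ind_{\{N>\nu\}} .
\]
Let $j_x$ be the least integer with $2^{j_x}\ge(1+x)^2$. Split $[\kappa+1,\infty)$ into the ranges $[\kappa+2^j,\kappa+2^{j+1})$, $0\le j<j_x$, and $[\kappa+2^{j_x},\infty)$. We obtain
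\begin{align*}
\EE^0\bigl[Z\,U[\kappa+1,\infty);\kappa<\infty\bigr]
&\le C\,\EE^0\Bigl[Z\sum_{j=0}^{j_x}2^{j/2}\ind_{\{N>2^j\}};\kappa<\infty\Bigr]\\
&\le C'\,\EE^0\bigl[Z\min(1+x,\sqrt N);\kappa<\infty\bigr].
\end{align*}
With~\eqref{eq:updown}, this completes the proof.
\end{proof}

\section{Optimality of the conditions.}\label{sec:sharp}

One might hope that \ref{A1} suffices for every bounded monotone $f$. It does not. For monotone service families of finite variance, Corollary~\ref{cor:main}(i) gives the exact limit.

\begin{thm}\label{thm:sharp}
Let the $\xi_n$ be i.i.d., let $G(\xi,\cdot)$ be non-decreasing, and let $\Delta_0(h)\to\sigma_0'$ in $L^1$, with $\EE^0\sigma'_0>0$. Suppose that $\sigma_0(\theta)$ has mean $m>0$ and finite variance. For $f$ non-decreasing and not constant, the following are equivalent:
\begin{enumerate}
\item $\sigma_0(\theta)$ is not a.s.\ constant, and $\int x\,\mu(dx)<\infty$;
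\item for every stationary ergodic arrival process independent of $(\xi_n)$ with $\lambda m<1$, $J$ is finite at $\theta$ and has a finite right derivative there.
\end{enumerate}
If {\rm(i)} fails and $f$ is bounded, there is such a process with $\lambda m\le1/2$ and $J'_r(\theta)=+\infty$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:main} shows that (i) implies (ii). Suppose that (i) fails. By monotonicity $Q_h\ge0$ and $W'_r\ge\sum_{k=0}^\alpha\sigma'_{-k}\ge0$. If $J(\theta)<\infty$, then Step~1 of the proof of Theorem~\ref{thm:main}, Fatou's lemma and~\eqref{eq:shift} give
\begin{equation}\label{eq:fatou}
\liminf_{h\downarrow0}\frac{J(\theta+h)-J(\theta)}h\ge\lambda\int\EE^0[\sigma_0'D_0(x)]\,\mu(dx).
\end{equation}
It is enough to construct arrivals for which the right side is infinite. We write $\sigma_n$ for $\sigma_n(\theta)$.

Fix $\gamma\ge2m$ and a probability law $(p_L)$ on the positive integers. Customers arrive in trains whose lengths are i.i.d., length $L$ having probability proportional to $p_L/L$. Within a train the inter-arrival times equal $m$, and the last customer of a train of length $L$ is followed by a gap $\gamma L$. The mean train length is finite, so $(\tau_n)$ has a stationary ergodic version. In this version the train of customer $0$ has length $L$ with probability $p_L$. The rank $j$ of customer $0$ in it is uniform on $\{0,\dots,L-1\}$, and the earlier trains are independent of $(L,j)$. Since $\EE^0\tau_0\ge\gamma$, we have $\lambda m\le1/2$.

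\emph{Case 1: $\sigma_0$ is not constant and $\int x\,\mu(dx)=\infty$.} Choose $(p_L)$ so that
\begin{equation}\label{eq:diverge}
\sum_Lp_L\int_{[2m,\sqrt L]}x\,\mu(dx)=\infty .
\end{equation}
It suffices to find $c>0$ such that, for all large $L$,
\begin{equation}\label{eq:lower}
\EE^0[\sigma'_0D_0(x)\mid L,j]\ge cx
\qquad\text{when }L/4\le j\le L/2\text{ and }2m\le x\le\sqrt L .
\end{equation}
From now on we condition on such a pair $(L,j)$.

The workload $V^\circ$ found by the first customer of the train is finite, and its law does not depend on $(L,j)$. It is independent of the sums $S_i=\sum_{l=1}^i(\sigma_{-l}-m)$, $0\le i\le j$, and
\[
\max_{i\le j}S_i\le V_0\le V^\circ+\max_{i\le j}S_i .
\]
By the Erd\H os--Kac theorem, the probability that $2\sqrt j\le\max_{i\le j}S_i\le2\sqrt{2j}$ has a positive limit. So the probability that $\sqrt L\le V_0\le3\sqrt L$ is bounded below for large $L$. Choose $\varepsilon>0$ with $\PP^0(\sigma_0'\ge\varepsilon,\,\sigma_0\le1/\varepsilon)>0$. Since $\xi_0$ is independent of $V_0$, the event
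\[
A=\{\sigma'_0\ge\varepsilon,\ \sqrt L\le W_0\le4\sqrt L\}
\]
has probability at least some $c_1>0$ for large $L$.

Put $Y_k=W_0+\sum_{i=1}^k(\sigma_i-m)$ and $\zeta=\min\{k\ge0:Y_k\le m\}$, which is a.s.\ finite. Let $\widetilde D$ be the number of visits of $Y$ to $[x,x+m)$ before $\zeta$. If $\zeta\le L/4$, the queue empties before the train ends, and then $N=\zeta+1$ and $D_0(x)=\widetilde D$. By the central limit theorem, $\PP^0(\zeta\le L/4\mid A)\ge c_2>0$ for large $L$.

The steps of $Y$ are at least $-m$. So from any point of $[x,\infty)$ the walk must visit $[x,x+m)$ before $\zeta$; in particular $\widetilde D\ge1$ on $A$. Start the walk at $y\in[x,x+m)$, and let $\rho$ be the first time it exceeds $y$. The mean ladder height $H=\EE[Y_\rho-y]$ is finite because the variance is finite. The martingale $Y_{k\wedge\rho\wedge\zeta}$ lies between $0$ and $Y_\rho$, so optional stopping gives
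\[
\PP(\zeta<\rho)\le\frac H{y-m}\le\frac{2H}x .
\]
If $\rho<\zeta$, there is a further visit. Each visit is thus the last one with conditional probability at most $2H/x$, and
\[
\PP^0\bigl(\widetilde D\le c_2x/(4H)\bigm|A\bigr)\le c_2/2 .
\]
Consequently, with probability at least $c_1c_2/2$, both $\sigma'_0\ge\varepsilon$ and $D_0(x)>c_2x/(4H)$. This proves~\eqref{eq:lower}.

\emph{Case 2: $\sigma_0=m$ a.s.} Choose $y>0$ with $\mu((y,y+m])>0$ and an integer $d>y/m$. Take $p_L$ proportional to $L^{-2}$ for $L\ge d+2$, and shorten the first $d$ inter-arrival times of each train to $m-y/d$. Every train finds the system empty and keeps it busy until its last arrival. Between the arrivals of ranks $i$ and $i+1$, for $d\le i\le L-2$, the workload falls from $y+m$ to $y$. So $D_0(x)\ge L/2-1$ for $x\in(y,y+m]$ and $d\le j\le L/2$. As $\sigma_0'$ is independent of the arrivals and $\sum_LLp_L=\infty$, the right side of~\eqref{eq:fatou} is infinite.
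\end{proof}

\begin{example}
The same construction shows that our exponents cannot be lowered. Let $\sigma_n(t)=t\eta_n$, with $\eta_n$ i.i.d., positive and bounded. Take $\theta=1$, $\sigma_n^*=2\eta_n$ and $\gamma>2\sup\eta_0$. Each gap empties the dominating queue, so $N^*\le\mathcal N\le L$.

If $\eta_0$ is not constant, take $\mu(dx)=dx/(x\log^2x)$ on $[2,\infty)$, and $p_L$ proportional to $i^22^{-i}$ at $L=4^i$, $i\ge1$. Then~\eqref{eq:diverge} holds, so $J'_r(1)=\infty$. Yet $f$ is bounded and Lipschitz, and $\EE^0\mathcal N^a<\infty$ for all $a<1/2$. By Theorem~\ref{thm:L2}, the moment $a=1/2$ would have been enough.

If $\eta_0$ is constant, Case~2 gives $J'_r(1)=\infty$ for $f(w)=\ind_{\{w\ge x\}}$, with $\EE^0\mathcal N^a<\infty$ for all $a<1$. By~\eqref{eq:suff} in setting (G), the moment $a=1$ would have been enough.
\end{example}

\begin{remark}
Theorem~\ref{thm:sharp} concerns validity for all arrival processes. We do not claim that \ref{A2} is necessary for each individual process. For service times of infinite variance, the test $\int x\,|\mu|(dx)<\infty$ remains sufficient, but we have not determined the best weight.
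\end{remark}

\section{Implementation of the estimates.}\label{sec:impl}

Let $d_k$ be the value of $W'_r$ for customer $k$. From its definition,
\[
d_k=\sigma'_k+
\begin{cases}
d_{k-1}&\text{if }W_{k-1}>\tau_{k-1},\\
\max(d_{k-1},0)&\text{if }W_{k-1}=\tau_{k-1},\\
0&\text{if }W_{k-1}<\tau_{k-1}.
\end{cases}
\]
Under the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:L2}, the variable in~\eqref{eq:Jr} is integrable. The ergodic theorem then shows that
\[
\frac\lambda n\sum_{k=0}^{n-1}d_k\Bigl[f(W_k)-f(V_{k+1})
-\ind_{\{d_k<0\}}\bigl[\mu(\{W_k\})-\mu(\{V_{k+1}\})\bigr]\Bigr]
\]
converges a.s.\ to $J_r'(\theta)$. The simulation may start from an empty queue, since it coincides with the stationary version after the first idle period of the latter. For $J'_l(\theta)$, replace $\max$ by $\min$ and $\{d_k<0\}$ by $\{d_k>0\}$.

\section*{Appendix: classical results used in the proofs.}

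\emph{Palm calculus} \cite{BB}. For a non-negative or integrable process $Z(t)$, jointly stationary with the arrivals, the inversion formula reads $\EE Z(0)=\lambda\EE^0\int_0^{T_1}Z(t)\,dt$. Next, let $(Z_k)$ be a non-negative sequence, jointly stationary with the input under $\PP^0$, and let $\mathcal C$ be the set of customers in the busy cycle of $0$. Then
\begin{equation}\label{eq:average}
\EE^0\Bigl[\frac1{|\mathcal C|}\sum_{k\in\mathcal C}Z_k\Bigr]=\EE^0Z_0 .
\end{equation}
This is a form of the lemma in the appendix of~\cite{BL}. It follows by summing over $k$ the identity $\EE^0[Z_k/|\mathcal C|;\,k\in\mathcal C]=\EE^0[Z_0/|\mathcal C|;\,-k\in\mathcal C]$.

\emph{Hoeffding's inequality} \cite[Theorems~1 and~4]{Hoe}. Let $\bar B$ be the mean of $m$ draws, with or without replacement, from a population of zeros and ones with mean $q$. Then $\PP(\bar B\le q-t)\le e^{-2mt^2}$ for $t>0$.

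\emph{Centered random walks.} Let $S_n$ have i.i.d.\ steps of mean $0$ and variance $v\in(0,\infty)$. Then $\max_{i\le n}S_i/\sqrt{vn}$ converges in law to the modulus of a standard normal variable (Erd\H os and Kac~\cite{EK}). The walk a.s.\ enters $(0,\infty)$, and its position at the first entrance has finite mean \cite[Section~XVIII.5]{Fel}.

\end{document}
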